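\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Uc}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\UA}{\mathbf U_{\mathcal A}}
\newcommand{\one}{\mathbf 1}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Spine-Independent Deformation Quantization of Character Varieties}
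\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pulmann showed that the star products attached to the different spines of a surface are related by a coherent system of isomorphisms. We prove that, on regular functions and for every connected reductive group, this system can be gauged away. There is a single star product, independent of the spine and invariant under the undeformed action of the mapping class group. On character varieties it is also independent of the associator, and it converges for every $\hbar$. To this end, we construct a canonical basis of the space of quantum spin networks which all flips preserve up to signs, and we prove Pulmann's conjecture that his twisted associator is horizontal. Finally, we show that two natural strengthenings are false. The gauge transformation cannot in general be a differential operator, and for a certain nilpotent group it does not exist at all.
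\end{abstract}

\tableofcontents

\section{Introduction}

The moduli space of flat $G$-connections on a surface carries the Poisson bracket of Atiyah--Bott \cite{AB} and Goldman \cite{Gol}, and the mapping class group preserves this bracket. One would like a star product with the same symmetry; see Andersen \cite{And}. For surfaces with boundary, Li-Bland and \v Severa \cite{LBS} built star products from a Drinfeld associator and a decomposition into disks. Pulmann \cite{Pul} reduced the decomposition to a uni-trivalent spine $\Gamma$. His main theorem connects the resulting products $\star_\Gamma$ by isomorphisms $\Psi_{\Gamma\to\Gamma'}$ which are closed under composition. The products themselves still vary with $\Gamma$, and a mapping class acts on each of them only after a correction by a string of associators.

We remove this dependence. Let $G$ be a connected complex reductive group with an arbitrary Casimir element. For all the surfaces treated in \cite{Pul}, with or without marked points, we construct \emph{one} star product $\star$ on regular functions, together with gauge equivalences $Q_\Gamma=1+O(\hbar)$ which make the diagrams
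\[
\begin{tikzcd}
& \star \arrow[dl,"Q_\Gamma"'] \arrow[dr,"Q_{\Gamma'}"] & \\
\star_\Gamma \arrow[rr,"\Psi_{\Gamma\to\Gamma'}"'] && \star_{\Gamma'}
\end{tikzcd}
\]
commute. The maps $Q_\Gamma$ are \emph{natural under diffeomorphisms}, and so
\[
F(f\star g)=Ff\star Fg
\]
for the classical action of every mapping class $F$ (Theorem \ref{thm:main}). On character varieties, $\star$ does not depend on the associator either, and its structure constants are finite sums of exponentials in $\hbar$ (Theorem \ref{thm:convergence}).

The maps $Q_\Gamma$ are obtained as follows. We first prove that the twisted associator which implements a flip is a Drinfeld associator, as conjectured in \cite[Remark 4.9]{Pul}. This identifies flips with recoupling matrices of the quantum group. Such matrices preserve a lattice over $\Z[q^{\pm1}]$, and in suitable bases they are regular at $q=0$ and $q=\infty$. The vectors in the lattice which are regular at both ends have a distinguished basis, and flips permute it up to signs (Theorem \ref{thm:basis}). The map $Q_\Gamma$ sends this basis at $q=1$ to the same basis at $q=e^{-\hbar/2}$.

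\smallskip

The algebras of \cite{LBS} are skein algebras \cite{KKMP}. In rank at most two, skein algebras have invariant bases of multicurves or webs \cite{BFK,SW}, and such bases yield invariant star products. In higher rank, Goncharov and Shen constructed bases depending on a triangulation \cite{GS15}, and later equivariant theta bases for classical moduli spaces of framed local systems \cite{GS19}. Theta bases have been quantized for skew-symmetric cluster algebras \cite{DM}. To our knowledge, the identification of quantum cluster algebras with skein algebras is available only in special cases; see e.g.\ \cite{CHW}. Our argument uses no cluster structure and is the same in all types. Its model is the construction of canonical bases by Lusztig \cite{Lus} and Kashiwara \cite{Kash}. Gaiotto \cite{Gai} has proposed that skein algebras should have bases which are orthonormal at $q=0$, as ours is. For a Kazhdan--Lusztig type description of an $SL_2$ skein basis, see \cite{QS}.

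\smallskip

The strongest statement one could hope for would keep the whole setting of \cite{Pul}: any group with a Casimir element, and $Q_\Gamma$ given by differential operators, so that it acts on smooth functions. We disprove it on both counts. In genus at least three, the first Miller--Morita--Mumford class obstructs differential operators (Theorem \ref{thm:nolocal}). For a six-dimensional nilpotent group there are no linear maps $Q_\Gamma$ of any kind (Theorem \ref{thm:nilpotent}). As in \cite{Pul}, closed surfaces are not treated.

\section{Background}

\subsection{Associators and twists}

Let $\Pc_n$ be the completed algebra of chord diagrams on $n$ strands, and let $t_{ij}$ be the chord joining the strands $i$ and $j$. Superscripts record the placement and doubling of strands, as in $T^{12,3}$. We write $D_{-t}$ for $D$ with every chord multiplied by $-1$, and $S$ for the reversal of all strands, which corresponds to the antipode.

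A \emph{Drinfeld associator} is a grouplike series $\Phi(X,Y)=1+\frac1{24}[X,Y]+\cdots$ such that $\Phi=\Phi(t_{12},t_{23})$ solves the pentagon and hexagon equations. Solutions in $\Pc_3$ of this form are called \emph{horizontal}, and $\Phi$ is \emph{even} if $\Phi_{-t}=\Phi$. Every grouplike series $J$ in the chords $t_{ij}$, $i\ne j$, satisfies
\begin{equation}\label{eq:antipode}
S(J_{-t})=J^{-1}.
\end{equation}
A \emph{twist} is an element $T=T^{2,1}\in\Pc_2$ with constant term $1$. It acts by
\[
\Phi^T=T^{1,23}\,T^{2,3}\,\Phi\,(T^{12,3}\,T^{1,2})^{-1}.
\]

\begin{proposition}[{\cite[Sections 2.3 and 3]{Pul}}]\label{prop:chords}\leavevmode
\begin{enumerate}
\item For $m\in\Pc_1$, every placement or cabling of $m$ is central in $\Pc_n$. The chord $t_{12}$ is central in $\Pc_2$. For $f,f'\in\Pc_2$ we have $[f^{12,3},f'^{\,1,2}]=[f^{1,23},f'^{\,2,3}]=0$.
\item The Kontsevich integral $\nu\in\Pc_1$ of the unknot is independent of $\Phi$, and $S\nu=\nu$.
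\item The integrals $a,b\in\Pc_2$ of the doubled cap and cup are twists fixed by $S$, and
\[
b=a_{-t},\qquad ab=\nu^{12}(\nu\otimes\nu)^{-1},\qquad \Phi^a=\Phi_{-t}.
\]
\end{enumerate}
\end{proposition}

We write $\Phi'=\Phi^{\sqrt a}$ throughout.

\subsection{Spines and star products}\label{sec:spines}

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary. Let $V=V_+\sqcup V_-\subset\partial\Sigma$ be a finite set, possibly empty. A \emph{spine} is an embedded graph onto which $\Sigma$ retracts, whose external vertices are the points of $V$. Our external vertices are always univalent. The spine is \emph{uni-trivalent} if its internal vertices are trivalent. Edges meeting $V$ are \emph{legs}, and the other edges are \emph{internal}. Any two uni-trivalent spines are joined by a sequence of flips. We assume that there is a uni-trivalent spine with an internal vertex, since otherwise there are no flips. Disconnected surfaces are handled by tensor products.

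Let $G$ be a connected complex linear algebraic group, with a Casimir element $t\in(\Sym^2\g)^\g$. Each spine presents the regular functions on the moduli space as
\[
\Oc\coloneqq\Oc(M_{\Sigma,V}(G))=\Oc\big(G^{\text{edges}}\big)^{G^{\text{internal vertices}}}.
\]
Chord diagrams act at half-edges, with each chord replaced by $\hbar t$. A mapping class $F$ acts on $\Oc$ by $(Ff)(\rho)=f(\rho\circ F)$.

\begin{theorem}[{\cite[Theorems 4.12, 4.14, Corollaries 4.15, 4.16]{Pul}}]\label{thm:pulmann}
Twisted fusion assigns to each uni-trivalent spine a deformation quantization $(\Oc[[\hbar]],\star_\Gamma)$ in the Drinfeld category of $\g^{V_+}\oplus\bar\g^{V_-}$, where $\bar\g=(\g,-t)$. There are isomorphisms $\Psi_{\Gamma\to\Gamma'}\colon\star_\Gamma\to\star_{\Gamma'}$, closed under composition. For the flip which regroups four cyclically ordered half-edges from $(23)(41)$ to $(12)(34)$, the isomorphism is the action of $\Phi'$ at $2,3,4$.

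These data are natural under mapping classes. Hence the maps $\Psi_F=F^{-1}\Psi_{\Gamma\to F\Gamma}$ are automorphisms of $\star_\Gamma$.
\end{theorem}

\subsection{Quantum groups}

From here until the end of Section \ref{sec:new}, $G$ is simple and simply connected. We normalize $t$ so that short roots have square length $2$.

Let $\mathbf U$ be the quantum group over $\Q(q)$, with the conventions of \cite{Lus} and $q=v^{-1}$. Let $\Uc$ be its category of finite-dimensional weight modules. We write $L_\lambda$ for the simple modules and $d_\lambda$ for their quantum dimensions. The dual of $L_\lambda$ is isomorphic to $L_{\lambda^*}$. Put $\A=\Z[q^{\pm1}]$. The divided power form $\UA$ is a Hopf algebra, and its image in the endomorphisms of any object of $\Uc$ contains the weight projectors. The highest weight vector generates a $\UA$-lattice $D_\lambda\subset L_\lambda$.

Each $L_\lambda$ has a contravariant symmetric form in which the highest weight vector has norm $1$. Taking adjoints for this form preserves $\UA$. We give tensor products the product form, and we write $\dagger$ for the adjoint of a morphism.

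\begin{theorem}[{\cite[\S\S19.3, 27.1--27.3, 29.2--29.3]{Lus}}]\label{thm:lusztig}
Let $M=L_{\lambda_1}\otimes\dots\otimes L_{\lambda_n}$.
\begin{enumerate}
\item The quasi-$R$-matrix defines a bar involution on $M$, antilinear for $q\mapsto q^{-1}$. Conjugation by these involutions preserves morphisms, their compositions and their tensor products.
\item The lattice $D_{\lambda_1}\otimes\dots\otimes D_{\lambda_n}$ has a bar-invariant basis whose Gram matrix is the identity modulo $q\Z[q]$.
\item This lattice is filtered by submodules spanned by parts of the basis. The subquotients are lattices $D_\lambda$, and the trivial ones are at the top.
\item Enumerate the dominant weights compatibly with the dominance order. Let $E_k$ be the image of $\UA$ in $\bigoplus\End L_\lambda$, summed over the first $k$ weights. Then the kernel of $E_k\to E_{k-1}$ is $\UA\,\pi\,\UA$, where $\pi$ projects the $k$-th module onto its highest weight line.
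\end{enumerate}
\end{theorem}

See also \cite{Doty} for the last part. The coinvariants of $D_\lambda$ vanish for $\lambda\ne0$. So by part 3, the coinvariants of $D_{\lambda_1}\otimes\dots\otimes D_{\lambda_n}$ are free over $\A$, on the basis vectors of the trivial subquotients. The corresponding vectors of the dual basis form a basis
\[
Y(M)\subset\Hom_{\Uc}(M,\one).
\]
It is bar-invariant, and it is orthonormal at $q=0$ for the form $\langle y,y'\rangle=y\,y'^\dagger$. The set $Y(L_{\lambda^*}\otimes L_\lambda)$ consists of one pairing $y_\lambda$. We denote the dual copairing by $c_\lambda\colon\one\to L_\lambda\otimes L_{\lambda^*}$.

Let $\Uc_\hbar$ be the version of $\Uc$ over $\C[[\hbar]]$, with $q=e^{-\hbar/2}$. Let $\Dc_\Phi$ be the Drinfeld category of the modules $L[[\hbar]]$, where $L$ is a finite-dimensional $G$-module.

\begin{theorem}[{\cite{Dri89,Dri90}}]\label{thm:DK}
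For every Drinfeld associator $\Phi$ there is a braided equivalence $\Uc_\hbar\to\Dc_\Phi$ which is the identity modulo $\hbar$.
\end{theorem}

This equivalence is pivotal. Indeed, two pivotal structures differ by an element of the finite group $Z(G)$, and ours agree modulo $\hbar$.

\subsection{Networks}

The pivotal structures of $\Uc$, $\Uc_\hbar$ and $\Dc_\Phi$ give \emph{rotations}
\[
\Hom(M\otimes N,\one)\to\Hom(N\otimes M,\one),\qquad \Hom(\one,M\otimes N)\to\Hom(\one,N\otimes M).
\]
We need three standard descriptions of them.
\begin{enumerate}
\item[(R1)] A rotation is the braiding combined with the ribbon twist on one factor. In $\Dc_\Phi$ the two exponentials cancel on invariants, so it is the plain transposition.
\item[(R2)] In $\Uc$ it is the transposition combined with the action of an invertible element $K_{\pm2\rho}\in\UA$ on one factor.
\item[(R3)] For $M=L_\lambda$ it is $y\mapsto p\,(1\otimes y\otimes1)(c\otimes1\otimes1)$, where $c\colon\one\to L_{\lambda^*}\otimes L_\lambda$ and $p\colon L_{\lambda^*}\otimes L_\lambda\to\one$ are any morphisms with $pc=d_\lambda$. The formula for morphisms out of $\one$ is analogous.
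\end{enumerate}

\begin{definition}
Let $\Gamma$ be a spine, and fix dominant weights $\mu=(\mu_v)_{v\in V}$. Orient the internal edges and choose a first half-edge at each internal vertex. A \emph{colouring} assigns a dominant weight $\lambda_e$ to each internal edge. The two halves of $e$ then carry $L_{\lambda_e}$ and $L_{\lambda_e^*}$, and the leg at $v$ carries $L_{\mu_v}$. For an internal vertex $x$, let $M_x$ be the tensor product of the modules around $x$ in cyclic order. The space of \emph{networks} is
\[
W_\Gamma=\bigoplus_{\text{colourings}}\ \bigotimes_x\Hom(M_x,\one)\otimes\bigotimes_e\Hom(\one,L_{\lambda_e}\otimes L_{\lambda_e^*}).
\]
The \emph{elementary moves} are the rotations at a vertex or an edge, and the \emph{contraction} of an edge $e$ joining two distinct internal vertices:
\[
W_\Gamma\to W_{\Gamma/e},\qquad (y,c,y')\mapsto(y\otimes y')(1\otimes c\otimes1).
\]
\end{definition}

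Contractions are isomorphisms by semisimplicity. The \emph{flip} of networks is a contraction followed by the inverse of another one, with the necessary rotations. This is the usual presentation of the skein module of $\Sigma$; see e.g.\ \cite{Kir}.

A network in $\Dc_\Phi$ is \emph{evaluated} by inserting holonomies along the edges and vectors at the legs. By the Peter--Weyl theorem, evaluation identifies $\Oc[[\hbar]]$ with the $\hbar$-adic completion of
\[
\bigoplus_\mu W_\Gamma\otimes\bigotimes_vL_{\mu_v}.
\]
All our linear maps will be the identity on the last factor. We therefore fix $\mu$ and omit this factor.

\section{New results on associators and networks}\label{sec:new}

This section contains the technical work. The statements needed later are Propositions \ref{prop:horizontal} and \ref{prop:recoupling} and Theorem \ref{thm:basis}.

\subsection{The twisted associator}

The action of the Grothendieck--Teichm\"uller group can be realized by twists; see \cite{AT,Fur}. We use an infinitesimal form of this idea to settle the conjecture of \cite[Remark 4.9]{Pul}, where evenness was already observed.

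\begin{proposition}\label{prop:horizontal}
The element $\Phi'=\Phi^{\sqrt a}$ is an even horizontal associator.
\end{proposition}

\begin{proof}
Let $d\colon\Pc_n\to\Pc_{n+1}$ be the co-Hochschild differential. In particular
\[
df=f^{2,3}+f^{1,23}-f^{12,3}-f^{1,2}\qquad\text{for }f\in\Pc_2.
\]
We use two known facts. First, a cocycle whose antisymmetrization vanishes is a coboundary \cite{Dri89,LM,BN}. Second, the group $\exp(\mathfrak{grt}_1)$ acts freely and transitively on Drinfeld associators \cite[\S5]{Dri90}. An element $\psi\in\mathfrak{grt}_1$ generates the flow
\[
\dot\Phi_s=\Phi_s\psi+D_\psi\Phi_s,
\]
where $D_\psi$ is the derivation with $D_\psi t_{12}=[\psi,t_{12}]$ and $D_\psi t_{23}=0$. The defining relations of $\mathfrak{grt}_1$ give $d\psi=0$ and $\psi^{3,2,1}=-\psi$, and they show that the cyclic sum of $\psi$ vanishes.

Choose $\psi$ so that $\Phi_0=\Phi$ and $\Phi_1=\Phi_{-t}$. By the first fact, $\psi=df$ for some $f$ without constant term. Since $(df)^{3,2,1}=-d(f^{2,1})$, we may take $f$ symmetric. Put
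\[
A=f^{2,3}+f^{1,23},\qquad B=f^{1,2}+f^{12,3},\qquad\text{so that}\quad A-B=\psi.
\]
By Proposition \ref{prop:chords}, $A$ commutes with $t_{23}$ and $B$ commutes with $t_{12}$. Hence $D_\psi=[A,\cdot\,]$, and the flow equation reads $\dot\Phi_s=A\Phi_s-\Phi_sB$. Therefore
\[
\Phi_s=e^{sA}\,\Phi\,e^{-sB}=\Phi^{\exp(sf)}.
\]

We also have $\Phi^a=\Phi_{-t}$, so the twist $e^{-f}a$ fixes $\Phi$. Its lowest non-constant term is a symmetric cocycle, and so equals $dm$ for some $m\in\Pc_1$. The twist $e^{dm}$ is central and acts trivially on $\Pc_3$. Dividing by it and repeating in each degree, we obtain $a=e^fe^{dm}$ for a suitable $m$. Thus $\sqrt a=e^{f/2}e^{dm/2}$, and $\Phi'=\Phi_{1/2}$ is horizontal.

Finally, $\exp(\psi_{-t})$ takes $\Phi_{-t}$ to $\Phi$. Freeness gives $\psi_{-t}=-\psi$, and so $(\Phi_s)_{-t}=\Phi_{1-s}$.
\end{proof}

\subsection{Flips as recouplings}

Let $\nu_\lambda$ be the scalar by which $\nu$ acts on $L_\lambda$. For networks in $\Dc_{\Phi'}$, define
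\[
\iota_\Gamma=\Big(\prod_{e\text{ internal}}\nu_{\lambda_e}^{-1}\Big)\cdot\text{evaluation}.
\]

\begin{proposition}\label{prop:recoupling}
For a uni-trivalent spine, $\iota_\Gamma$ is unchanged by rotations. The maps $\iota$ take the flip of networks in $\Dc_{\Phi'}$ to $\Psi_{\Gamma\to\Gamma'}$.
\end{proposition}

\begin{proof}
A horizontal associator acts trivially on the invariants of a triple tensor product \cite[proof of Proposition 4.5]{Pul}. Together with (R1) and $\nu_{\lambda^*}=\nu_\lambda$, this gives the first claim.

The contraction of an edge coloured $\lambda$ is $\nu_\lambda^{-1}$ times the plain contraction of tensors. Indeed, by naturality it suffices to check this when $y$ and $y'$ are the undeformed pairings. The contraction then contains the zigzag whose value defines $\nu^{-1}$.

Now consider a flip, and write $L_1,\dots,L_4$ for the modules on the four half-edges. Contracting the old edge gives a functional $z$ on $L_1\otimes((L_2\otimes L_3)\otimes L_4)$. Contracting the new edge gives a functional $z'$ on $L_1\otimes(L_2\otimes(L_3\otimes L_4))$. To reach these bracketings we used only rotations and rebracketings of three factors, which do not alter the underlying tensors. By the previous paragraph, $\iota_\Gamma$ and $\iota_{\Gamma'}$ evaluate $z$ and $z'$ with the same scalar factor.

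The flip is given by $z'=z\circ(1\otimes\Phi'^{-1})$. On functions, this is the action of $S(\Phi'^{-1})$ at $2,3,4$. By \eqref{eq:antipode} and Proposition \ref{prop:horizontal}, we have $S(\Phi'^{-1})=\Phi'_{-t}=\Phi'$.
\end{proof}

\subsection{Behaviour at \texorpdfstring{$q=0$ and $q=\infty$}{q=0 and q=infinity}}

In the rest of this section, networks are taken in $\Uc$. A \emph{spin network} consists of a colouring, an element of $Y(M_x)$ at each vertex, and the copairing $c_{\lambda_e}$ on each internal edge. Spin networks form a basis $(s_\beta)$ of $W_\Gamma$. In these bases, each elementary move has a matrix which splits into finite square blocks.

\begin{proposition}\label{prop:bounded}
The matrix $X(q)$ of an elementary move satisfies $X(q^{-1})=X(q)$. It is regular at $0$ and $\infty$, and $X(0)$ is orthogonal.
\end{proposition}

\begin{proof}
The elements of $Y(M)$ are bar-invariant. So is $c_\lambda$, since the zigzag identity determines it from $y_\lambda$. Contractions commute with the bar involution by Theorem \ref{thm:lusztig}(1). Rotations do too, by (R3) and $d_\lambda(q^{-1})=d_\lambda(q)$. This proves the first claim.

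Give $W_\Gamma$ the form for which different colourings are orthogonal, and which on a fixed colouring equals
\begin{equation}\label{eq:form}
\prod_x y_x\,y_x'^{\dagger}\ \prod_e\frac{c_e^\dagger c'_e}{d_{\lambda_e}^2}.
\end{equation}
We claim that elementary moves are isometries. This is an identity of rational functions, so we may take $q$ real and positive. Then we are in a rigid $C^*$-tensor category \cite[\S\S2.2, 2.4]{NT}. Writing $L=L_\lambda$, $L'=L_{\lambda^*}$ and $d=d_\lambda$, there are morphisms $R\colon\one\to L'\otimes L$ and $R'\colon\one\to L\otimes L'$ with
\[
(R'^\dagger\otimes1)(1\otimes R)=1,\qquad (R^\dagger\otimes1)(1\otimes R')=1,\qquad R^\dagger R=R'^\dagger R'=d.
\]
Every $y\colon L\otimes N\to\one$ equals $R'^\dagger(1\otimes f)$ for some $f\colon N\to L'$. By (R3), its rotation is $R^\dagger(f\otimes1)$. Both have square norm $d\cdot ff^\dagger$, where $ff^\dagger$ is a scalar. On an edge, the rotation takes $R'$ to $R$.

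For a contraction, write $y=R^\dagger(f\otimes1)$, $y'=R^\dagger(1\otimes f')$ and $c=R'$. The result is $R^\dagger(f\otimes f')$, of square norm $d\,(ff^\dagger)(f'f'^\dagger)$. Before contraction, \eqref{eq:form} gives $d^3(ff^\dagger)(f'f'^\dagger)/d^2$, which is the same. Different colours of the contracted edge give orthogonal results by Schur's lemma. This proves the claim.

If $y_\lambda=rR^\dagger$, then $c_\lambda=r^{-1}R'$. Hence $c_\lambda^\dagger c_\lambda/d^2=(y_\lambda y_\lambda^\dagger)^{-1}=1+O(q)$. It follows that the Gram matrices $\mathsf G,\mathsf G'$ of the spin networks before and after the move are $1+O(q)$, and we have
\[
X^{\mathsf T}\mathsf G'X=\mathsf G.
\]
Suppose that a column of $X$ had a pole of order $k>0$ at $0$. Then a diagonal entry on the left would have a pole of order $2k$, its leading coefficient being a non-zero sum of rational squares. Thus $X$ is regular at $0$, and $X(0)$ is orthogonal. The first claim gives regularity at $\infty$.
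\end{proof}

\subsection{Integral networks}

As in lattice gauge theory \cite{AGS}, we can evaluate a network on elements of the quantum group. Given $u_e,u'_e\in\UA$ and $\xi_v\in D_{\mu_v}$, the \emph{value} of a network is
\begin{equation}\label{eq:value}
\Big(\bigotimes_xy_x\Big)\Big(\bigotimes_e(u_e\otimes u'_e)c_e\otimes\bigotimes_v\xi_v\Big)\in\Q(q).
\end{equation}
Here each tensor factor is brought to its vertex by plain transpositions, and the formula is extended linearly to $W_\Gamma$. For invariant $c$ and $y$ we have
\begin{equation}\label{eq:slide}
(1\otimes u)c=(S^{\pm1}u\otimes1)c,\qquad y(1\otimes u)=y(S^{\mp1}u\otimes1),
\end{equation}
where $S$ is now the antipode of $\mathbf U$. So it is enough to consider $u'_e=1$.

\begin{definition}
A network is \emph{integral} if all its values lie in $\A$. Integral networks form an $\A$-submodule $\Lambda_\Gamma\subset W_\Gamma$.
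\end{definition}

\begin{proposition}\label{prop:integral}
Elementary moves and their inverses preserve integrality.
\end{proposition}

\begin{proof}
For rotations this follows from (R2). The values of a contracted network are the values of the original one with $u_e=u'_e=1$. Conversely, \eqref{eq:slide} moves $u_e$ and $u'_e$ through the two distinct endpoints of $e$. They then act on the remaining half-edges through the antipode and the coproduct, which preserve $\UA$. Thus every value of the original network is a finite sum of values of the contracted one.
\end{proof}

Fix an enumeration of the dominant weights as in Theorem \ref{thm:lusztig}(4). Order the colourings first by their largest weight, and then lexicographically. This order refines the product order, and every colouring has finitely many predecessors. We write $\gamma<\beta$ if the colouring of $s_\gamma$ precedes that of $s_\beta$.

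Let $\A'\subset\Q(q)$ be the ring of functions which are regular at $q=1$ and whose Laurent expansion at $0$ has integer coefficients.

\begin{proposition}\label{prop:triangular}
The module $\Lambda_\Gamma$ has an $\A$-basis of the form
\[
m_\beta=s_\beta+\sum_{\gamma<\beta}r_{\beta\gamma}\,s_\gamma,\qquad r_{\beta\gamma}\in\A'.
\]
\end{proposition}

\begin{proof}
It suffices to consider colourings by the first $k$ weights, for each $k$. The vectors $((u\otimes1)c_\lambda)_\lambda$, with $u\in\UA$, form a $\UA\otimes\UA$-submodule
\[
N_k\subset\bigoplus_\lambda L_\lambda\otimes L_{\lambda^*},
\]
which is a copy of $E_k$.

We first identify the kernel of $N_k\to N_{k-1}$. Let $\lambda$ be the $k$-th weight and $\eta$ its highest weight vector. By Theorem \ref{thm:lusztig}(4) and \eqref{eq:slide}, the kernel is generated by $(\pi\otimes1)c_\lambda=\eta\otimes\zeta$. Here $\zeta$ is the lowest weight vector with $y_\lambda(\zeta\otimes\eta)=1$. By invariance,
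\[
y_\lambda(D_{\lambda^*}\otimes\eta)=y_\lambda(D_{\lambda^*}\otimes D_\lambda)=\A.
\]
So $\zeta$ spans the lowest weight space of $D_{\lambda^*}$ over $\A$. Divided powers relate the extremal weight vectors in both directions, so $\zeta$ generates $D_{\lambda^*}$. The kernel is therefore $D_\lambda\otimes D_{\lambda^*}$.

Now put $N=\bigotimes_eN_k\otimes\bigotimes_vD_{\mu_v}$, and let one copy of $\UA$ act at each internal vertex. The integral networks under consideration are exactly the $\A$-linear functionals on the coinvariants of $N$. The module $N$ is filtered by the colourings, with the later colourings forming submodules. Its subquotients are the tensor products, over the vertices, of the lattices in $M_x$ from Theorem \ref{thm:lusztig}. The coinvariants of each subquotient are thus free, with basis dual to the spin networks of that colouring.

Taking coinvariants is right exact. It is exact on a short exact sequence of lattices whose first term has torsion-free coinvariants, because it is exact over $\Q(q)$. By induction along the filtration, the coinvariants of $N$ are free, and they are filtered by the coinvariants of the subquotients. Dualizing gives a basis $m_\beta$ of the required form, with $r_{\beta\gamma}\in\Q(q)$.

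It remains to control the denominators. The Gram determinant of $D_\lambda$ lies in $1+q\Z[q]$. It does not vanish at $q=1$, where Weyl modules over $\Q$ are simple. Hence it is a unit of $\A'$. The ideal $\UA\pi\UA$ is spanned by the operators $\xi\,(\xi',\cdot\,)$ with $\xi,\xi'\in D_\lambda$. Over $\A'$ it is therefore the whole endomorphism algebra of $D_\lambda$. By induction on $k$,
\[
N_k\otimes\A'=\bigoplus_\lambda D_\lambda\otimes D_{\lambda^*}\otimes\A'.
\]
So the $m_\beta$ and the $s_\beta$ are bases of the same $\A'$-module.
\end{proof}

\subsection{The canonical basis}

Call a network \emph{bounded} if its coordinates in the basis $(s_\beta)$ are regular at $0$ and $\infty$. Its \emph{limit} is obtained by setting $q=0$ in these coordinates.

\begin{theorem}\label{thm:basis}
For each $\beta$ there is a unique bounded network $w_\beta\in\Q\Lambda_\Gamma$ with limit $s_\beta$. These networks form a $\Q[q^{\pm1}]$-basis of $\Q\Lambda_\Gamma$. The transition matrix to spin networks is unitriangular and regular at $q=1$. Every elementary move, and hence every flip, takes this basis to the corresponding basis of its target, up to signs.
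\end{theorem}

\begin{proof}
By Proposition \ref{prop:triangular}, the coordinates of an element of $\Q\Lambda_\Gamma$ at its last colouring are Laurent polynomials. A Laurent polynomial which vanishes at $0$ and is regular at $\infty$ is zero. Hence a bounded element of $\Q\Lambda_\Gamma$ is determined by its limit.

Every rational function is the sum of a Laurent polynomial and a function which vanishes at $0$ and is regular at $\infty$. Start with $m_\beta$ and go through the finitely many $\gamma<\beta$ in decreasing order. At each step, subtract a $\Q[q^{\pm1}]$-multiple of $m_\gamma$ so that the coefficient of $s_\gamma$ becomes a function of the second kind. The result is $w_\beta$. This procedure is unitriangular and creates no poles at $q=1$.

Let $X$ be the matrix of an elementary move. By Propositions \ref{prop:integral} and \ref{prop:triangular}, its entries lie in $\A'$. By Proposition \ref{prop:bounded}, $X(0)$ is then an orthogonal integer matrix, that is, a signed permutation. The image of $w_\beta$ is thus a bounded rational multiple of an integral network, with limit $\pm s_{\beta'}$ for some $\beta'$. By uniqueness, it equals $\pm w_{\beta'}$.
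\end{proof}

\begin{example}
Take $G=SL_2$ and a disk with four legs, all carrying $\C^2$. Up to signs, the spin networks are a planar matching $s_0$ and the Jones--Wenzl projector $s_2$. The canonical basis is $w_0=s_0$ and $w_2=s_2\pm(q+q^{-1})^{-1}s_0$. These are the two planar matchings, and the flip exchanges their roles.
\end{example}

\section{Quantization without a spine}

\subsection{The invariant star product}

\begin{theorem}\label{thm:main}
Let $G$ be a connected complex reductive group, $t$ any Casimir element, and $\Phi$ any Drinfeld associator. Let $(\Sigma,V)$ be as in Section \ref{sec:spines}. There are $G^V$-equivariant $\C[[\hbar]]$-linear automorphisms $Q_\Gamma=1+O(\hbar)$ of $\Oc[[\hbar]]$ such that
\begin{equation}\label{eq:Q}
\Psi_{\Gamma\to\Gamma'}\,Q_\Gamma=Q_{\Gamma'},\qquad Q_{F\Gamma}=F\,Q_\Gamma\,F^{-1}
\end{equation}
for all uni-trivalent spines $\Gamma,\Gamma'$ and all mapping classes $F$. Consequently,
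\[
f\star g\coloneqq Q_\Gamma^{-1}\big(Q_\Gamma f\star_\Gamma Q_\Gamma g\big)
\]
is a deformation quantization of $M_{\Sigma,V}(G)$ which does not depend on $\Gamma$, and $F(f\star g)=Ff\star Fg$.
\end{theorem}

\begin{proof}
Suppose first that $G$ is simple and simply connected, with $t$ normalized as above. By Proposition \ref{prop:horizontal}, Theorem \ref{thm:DK} applies to $\Phi'$. Fix such an equivalence $\Uc_\hbar\to\Dc_{\Phi'}$. Being pivotal, it identifies the two spaces of networks compatibly with elementary moves.

At $q=e^{-\hbar/2}$, spin networks form a basis of the networks in $\Uc_\hbar$. So do the $w_\beta$, since their transition matrix is unitriangular and regular at $q=1$. Transport $w_\beta$ to $\Dc_{\Phi'}$ and apply $\iota_\Gamma$. We get a topological basis $(\hat f_\beta)$ of $\Oc[[\hbar]]$, whose reduction modulo $\hbar$ is a basis $(f_\beta)$ of $\Oc$. Define
\[
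Q_\Gamma(f_\beta)=\hat f_\beta.
\]
This map is $G^V$-equivariant, because it is the identity on the omitted factors $L_{\mu_v}$.

By Theorem \ref{thm:basis} and Proposition \ref{prop:recoupling}, a flip satisfies $\Psi_{\Gamma\to\Gamma'}\hat f_\beta=\pm\hat f_{\beta'}$. Reducing modulo $\hbar$ gives $f_\beta=\pm f_{\beta'}$, with the same sign. This proves the first equation in \eqref{eq:Q}. The same argument for rotations shows that $Q_\Gamma$ is independent of the edge orientations and of the first half-edges. It is thus determined by the ribbon graph underlying $\Gamma$, which gives the second equation.

In general, choose a central isogeny $\tilde G=Z\times G_1\times\dots\times G_n\to G$, where $Z$ is a torus and the $G_i$ are simple and simply connected. Then $t$ is the sum of a tensor on the Lie algebra of $Z$ and of multiples $r_it_i$ of the normalized Casimir elements. The ring of functions for $\tilde G$ is a tensor product over the factors. So is $\Psi$, because $\Phi'$ is grouplike, and its factor for $Z$ is the identity. Let $Q_\Gamma$ be the tensor product of the identity for $Z$ and of the above maps for the $G_i$, with $\hbar$ replaced by $r_i\hbar$.

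The functions for $G$ are those on which the kernel of the isogeny acts trivially at every edge. Using weight projectors in \eqref{eq:value}, we see that $\Lambda_\Gamma$ is graded by the classes of the $\lambda_e$ modulo the root lattice. By uniqueness, each $w_\beta$ is homogeneous. Hence $Q_\Gamma$ preserves the functions for $G$.

The statements about $\star$ now follow from \eqref{eq:Q} and Theorem \ref{thm:pulmann}.
\end{proof}

\begin{corollary}\label{cor:action}
The quantum action of the mapping class group is conjugate to the classical one: $\Psi_F=Q_\Gamma F^{-1}Q_\Gamma^{-1}$. Both actions permute a basis up to signs.
\end{corollary}

\begin{proof}
The formula follows from \eqref{eq:Q}. The set $\{\pm f_\beta\}$ is natural and independent of $\Gamma$. For the torus factor we use the basis of characters.
\end{proof}

\subsection{Character varieties}

\begin{theorem}\label{thm:convergence}
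Let $V=\emptyset$. Then $\star$ depends neither on $\Phi$ nor on the equivalence chosen in Theorem \ref{thm:DK}. For $f,g\in\Oc$, the product $f\star g$ is a finite sum $\sum_je^{r_j\hbar}h_j$ with $r_j\in\C$ and $h_j\in\Oc$. In particular, it is defined for every $\hbar\in\C$.
\end{theorem}

\begin{proof}
All chord diagrams entering $\star_\Gamma$ are grouplike, so we may again treat the factors of $\tilde G$ separately. For a torus, the associator acts trivially and the braiding acts on characters by exponentials. So let $G$ be simple and simply connected.

Networks in a braided category can be multiplied. We tensor the two modules on each half-edge, and put $J(c_e\otimes c_e')$ on the edges and $(y_x\otimes y_x')J^{-1}$ at the vertices. Here $J$ is the positive braid which interleaves the two lists of factors. We then decompose into simple modules.

We claim that $\iota_\Gamma$ takes this product in $\Dc_{\Phi'}$ to $\star_\Gamma$. To compute $\star_\Gamma$ as in \cite[Theorem 4.12]{Pul}, mark the trivalent vertices by $-$ and the midpoints of the edges by $+$. List the half-edges in the order in which they are fused. Untwisted fusion acts by $J$ at the midpoints and by $J_{-t}$ at the trivalent vertices. By \eqref{eq:antipode}, the latter action precomposes a functional with $J^{-1}$. So evaluation takes the product of networks in $\Dc_\Phi$ to the untwisted star product.

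The isomorphism from the untwisted product to $\star_\Gamma$ acts by $\sqrt a$ for each fusion at a point marked $+$, and by $\sqrt b$ for each fusion at a point marked $-$ \cite[Proposition 4.7]{Pul}. Put $T=\sqrt a$. By Proposition \ref{prop:chords}(3), this isomorphism is
\[
c\mapsto Tc,\qquad y\mapsto y\,(T^{12,3}T^{1,2})^{-1}(\nu^{-1/2})^{\otimes3}.
\]
This is the twist equivalence $\Dc_\Phi\to\Dc_{\Phi'}$, followed by a factor $\nu_{\lambda_e}^{-1}$ on each edge. The claim follows.

Thus the structure constants of $\star$ in the basis $(f_\beta)$ are those of the product of quantum group networks in the basis $(w_\beta)$. They involve neither $\Phi$ nor the equivalence.

Choose $n$ such that all inner products of weights lie in $\frac1n\Z$. On any two given modules, the $R$-matrix and its inverse act as $\Z[q^{\pm1/n}]$-combinations of elements of $\UA\otimes\UA$ \cite[\S\S24.1, 32.1]{Lus}. So each value \eqref{eq:value} of a product is a $\Z[q^{\pm1/n}]$-combination of products of values of the two factors. Hence $\Lambda_\Gamma\otimes_\A\Z[q^{\pm1/n}]$ is a subalgebra. By Theorem \ref{thm:basis}, the structure constants lie in $\Q[q^{\pm1/n}]$.
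\end{proof}

\section{Obstructions}

In this section $\Sigma$ has genus $g\ge3$, one boundary component and one marked point, so that $M_{\Sigma,V}(G)=G^{2g}$.

\subsection{The Morita--Penner cocycle}

Let $\mathcal M$ be the mapping class group and $\mathcal I$ the Torelli group. We identify $H=H^1(\Sigma;\C)$ with its dual by the intersection form, and we write $\langle\cdot,\cdot\rangle$ for the induced pairing on $\wedge^3H$. The Johnson homomorphism $\tau\colon\mathcal I\to\wedge^3H$ records the action on the two-step nilpotent quotient of $\pi_1(\Sigma)$. Its image spans $\wedge^3H$ \cite{Joh}.

Each half-edge of a spine defines a class $\alpha\in H$, which counts passages through it with signs. Assign $\alpha_2\wedge\alpha_3\wedge\alpha_4$ to a flip, and let $j(F)$ be the sum of these terms along a sequence of flips from $\Gamma$ to $F\Gamma$.

\begin{theorem}[{\cite[\S\S3--4]{MP}, \cite{Mor}}]\label{thm:MP}
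The map $j\colon\mathcal M\to\wedge^3H$ is a $1$-cocycle, and its restriction to $\mathcal I$ is a non-zero multiple of $\tau$. The class $\langle j\cup j\rangle\in H^2(\mathcal M;\C)$ is a non-zero multiple of the first Miller--Morita--Mumford class. In particular, it is non-zero.
\end{theorem}

We have pulled these results back from the once-punctured surface. The Euler class of the puncture vanishes under this pullback.

\subsection{Differential operators}

\begin{theorem}\label{thm:nolocal}
Let $G$ be reductive, and suppose that $t$ is non-zero on some simple factor. There is no family $Q_\Gamma=1+\hbar Q_1+\hbar^2Q_2+\cdots$ satisfying \eqref{eq:Q} in which $Q_2$ is a differential operator, of any order. In particular, the product $\star$ is not bidifferential.
\end{theorem}

\begin{proof}
Let $\hat\Oc$ be the ring of $G$-invariant formal functions at the trivial representation $\rho_0$. We have $\Psi_{\Gamma\to F\Gamma}=1+\hbar^2\Psi_2(F)+\cdots$. Put
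\[
\ell(F)(f)=(\Psi_2(F)f)(\rho_0).
\]
Then $\ell$ is a $1$-cocycle with values in the functionals of finite order on $\hat\Oc$. Equations \eqref{eq:Q} give $\Psi_2(F)=FQ_2F^{-1}-Q_2$. If $Q_2$ were a differential operator, $\ell$ would be a coboundary. We will find a cocycle $\kappa\colon\mathcal M\to\hat\Oc$ whose cup product with $\ell$ is non-zero.

Let $B$ be the Killing form of the chosen simple factor, extended by zero. By \cite[\S9]{AMM}, it defines a $2$-form on $G^{2g}$ which is invariant under $G$ and $\mathcal M$. The differential of this form is the pullback of a Cartan $3$-form by the boundary holonomy. Subtract the pullback of an invariant primitive of the $3$-form near $1\in G$. This gives a closed invariant form $\omega$ near $\rho_0$. Its value $\omega_0$ on the tangent space $H\otimes\g$ is a non-zero multiple of the product of the intersection form with $B$.

Let $\theta=\frac12\omega_0(x,dx)+\cdots$ be the radial primitive of $\omega$ in exponential coordinates. Define $\kappa$ by
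\[
d\kappa(F)=F\theta-\theta,\qquad \kappa(F)(\rho_0)=0.
\]
This is a cocycle. The linear part of $F$ preserves the leading term of $\theta$, so $\kappa(F)$ starts in degree three. Contracting its cubic term with $\phi=[t_{12},t_{23}]\in\wedge^3\g$ gives a cocycle $k\colon\mathcal M\to\wedge^3H$.

Let $F\in\mathcal I$. By the definition of $\tau$, it acts as $x\mapsto x+X_F(x)+\cdots$, where $X_F$ is a quadratic vector field with $\omega_0(X_F,\cdot\,)=dh_F$. The Hamiltonian $h_F$ is a fixed non-zero multiple of $\tau(F)\otimes B([\cdot,\cdot],\cdot)$. By Cartan's formula, the Lie derivative of $\frac12\omega_0(x,dx)$ along $X_F$ is $dh_F-\frac32dh_F$. So the cubic term of $\kappa(F)$ is $-\frac12h_F$. The pairing of $\phi$ with $B([\cdot,\cdot],\cdot)$ is non-zero, and hence $k|_{\mathcal I}$ is a non-zero multiple of $\tau$.

A class in $H^1(\mathcal M;\wedge^3H)$ is determined by its restriction to $\mathcal I$, because the central element $-1\in Sp(2g,\Z)$ acts on $\wedge^3H$ by $-1$. Thus $[k]$ is a non-zero multiple of $[j]$.

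The $\hbar^2$-term of a flip is $\frac1{24}[t_{23},t_{34}]$. This operator has order three, and its symbol at $\rho_0$ is a fixed non-zero multiple of $(\alpha_2\wedge\alpha_3\wedge\alpha_4)\otimes\phi$. Since $\kappa$ starts in degree three, only this symbol contributes to the pairing of $\ell$ with $\kappa$. The cup product of $\ell$ and $\kappa$ is therefore a non-zero multiple of $\langle j\cup k\rangle$. It is non-zero by Theorem \ref{thm:MP}.

If $\star$ were bidifferential, then $Q_1$, and in turn $Q_2$, would have a bidifferential Hochschild coboundary. Both would then be differential operators.
\end{proof}

The proof uses only jets at $\rho_0$. It applies equally to smooth functions for a real form of $G$.

\subsection{A nilpotent group}

Let $G$ be the unipotent group whose Lie algebra has a basis $p_1,p_2,p_3,n_1,n_2,n_3$, where the $n_i$ are central and $[p_i,p_j]=\sum_k\epsilon_{ijk}n_k$. The tensor $t=\sum_i(p_i\otimes n_i+n_i\otimes p_i)$ is a non-degenerate Casimir element.

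\begin{theorem}\label{thm:nilpotent}
For this group and $g=3$, there is no $\C[[\hbar]]$-linear automorphism $Q$ of $\Oc[[\hbar]]$ with $\Psi_F=QF^{-1}Q^{-1}$ for all $F\in\mathcal I$. In particular, \eqref{eq:Q} has no invertible solution.
\end{theorem}

\begin{proof}
Choose free generators of $\pi_1(\Sigma)$. In exponential coordinates, a representation is $\sum_i(x_i\otimes p_i+z_i\otimes n_i)$ with $x_i,z_i\in H\cong\C^6$. Let $\xi_i=\partial/\partial z_i$, regarded as an $H$-valued operator. The components of the $x_i$ and $\xi_i$ are commuting, algebraically independent operators on $\Oc$. Put
\[
A=\xi_1\wedge x_2\wedge x_3+x_1\wedge\xi_2\wedge x_3+x_1\wedge x_2\wedge\xi_3,\qquad C=\xi_1\wedge\xi_2\wedge\xi_3.
\]
An element $F\in\mathcal I$ fixes the $x_i$. It translates $z_1$ by the contraction of $\tau(F)$ with $x_2\wedge x_3$, and cyclically for $z_2$ and $z_3$. With a suitable normalization of $\tau$, this says that $F^{-1}=\exp\langle\tau(F),A\rangle$.

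The tensor $[t_{12},t_{23}]$ is a non-zero multiple of $n_1\wedge n_2\wedge n_3$, and so it is central. By Proposition \ref{prop:horizontal}, $\Phi'$ then acts as $\exp(\frac{\hbar^2}{24}[t_{12},t_{23}])$. At a half-edge with class $\alpha$, the element $n_i$ acts by differentiating $z_i$ in the direction $\alpha$. Theorem \ref{thm:MP} now gives a constant $r\ne0$ such that
\[
\Psi_F=\exp\langle\tau(F),A+r\hbar^2C\rangle\qquad\text{for all }F\in\mathcal I.
\]
Modulo any power of $\hbar$ these operators are locally unipotent, so we may take logarithms. Since the $\tau(F)$ span $\wedge^3H$, the map $Q$ would conjugate each component of $A$ to the same component of $A+r\hbar^2C$.

There is a quartic polynomial $P$ on $\wedge^3\C^6$ such that $P(\sigma+\sigma')=(\sigma\wedge\sigma')^2$ whenever $\sigma$ and $\sigma'$ are decomposable \cite[\S2]{Hit}. We have
\[
A+s^2C=\frac1{2s}\Big(\bigwedge_i(x_i+s\xi_i)-\bigwedge_i(x_i-s\xi_i)\Big),
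\]
and therefore
\[
P(A+s^2C)=4s^2\det(x_1,x_2,x_3,\xi_1,\xi_2,\xi_3)^2.
\]
So $Q$ would conjugate $P(A)=0$ to the non-zero operator $P(A+r\hbar^2C)$, which is impossible.
\end{proof}

\subsection{Loose ends}

We do not know whether Theorem \ref{thm:main} has an analogue for closed surfaces and all reductive groups; our proof needs a spine. We have also not decided whether, for a compact group, the maps $Q_\Gamma$ can be replaced by non-differential operators defined on all smooth functions.

\end{document}
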